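\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ord}{ord}
\newcommand{\w}{\mathsf w}
\newcommand{\kk}{\mathsf k}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[On the inverse problem of Erd\H os, Kleitman, and Lemke]
{On the sharp threshold in an inverse problem of Erd\H os, Kleitman, and Lemke}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11B30, 11B75, 11P70, 20D60}
\keywords{zero-sum sequences, cross number, smooth sequences, cyclic groups, dicyclic groups}

\begin{abstract}
Let $G$ be a cyclic group of order $n$. A nonempty zero-sum sequence over $G$ is tiny if the reciprocals of the orders of its terms add up to at most one. Zhong proved that, for large $n$, a sequence of length at least $(\frac12+\epsilon)n$ without tiny zero-sum subsequences is smooth. We find the exact threshold for every $n\ge 8$. It is $\lfloor n/2\rfloor+2$ if $n=15$ or if $n$ is even and not a power of two, and $\lfloor n/2\rfloor+1$ otherwise. We also show that a sequence without tiny zero-sum subsequences is zero-sum free once its length reaches $2n/p+2p-4$, where $p$ is the smallest prime divisor of $n$. Unless $n$ is a prime power, this is optimal within a factor of two. An application to dicyclic groups is included.
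\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite abelian group and let $S=g_1\cdots g_\ell$ be a sequence over $G$, that is, an unordered list in which elements may repeat. Its \emph{cross number} is $\kk(S)=\sum_{i=1}^{\ell}1/\ord(g_i)$. A nonempty zero-sum sequence is \emph{tiny} if its cross number is at most $1$. We call $S$ \emph{tiny-free} if it has no tiny zero-sum subsequence.

Answering a question of Erd\H os and Lemke on sums of divisors, Lemke and Kleitman \cite{LK} proved that a tiny-free sequence over a cyclic group of order $n$ has at most $n-1$ terms. Chung \cite{Ch} gave a proof by graph pebbling, Geroldinger \cite{Ge} extended the bound to all finite abelian groups, and Girard \cite{Gi} found the right order of magnitude in every fixed rank. For recent progress in rank two see Mu, Qi, and Yang \cite{MQY}, and for zero-sum subsequences of cross number exactly one see Gao and Mu \cite{GM}.

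The inverse problem asks what long tiny-free sequences look like. Its model is the theorem of Savchev and Chen \cite{SC} and of Yuan \cite{Yu}: over a cyclic group of order $n$, every zero-sum free sequence of length greater than $n/2$ is smooth (see Definition \ref{smooth}). Zhong \cite[Theorem 1.1]{Zh} obtained the following asymptotic analogue.

\smallskip
{\it If $\epsilon>0$ and $n$ is large in terms of $\epsilon$, then every tiny-free sequence of length at least $(\frac12+\epsilon)n$ over a cyclic group of order $n$ is smooth.}
\smallskip

More precisely, he showed that length $\frac{n+1}{2}+(r+1)(m-1)$ suffices if $n=mq^r$ with a prime $q\nmid m$, and that $9n/10$ suffices for all $n\ge3$. This settles prime powers. For other $n$ we know of no better bounds. Our first result gives the exact threshold. Put
\[
\theta(n)=\begin{cases}
\lfloor n/2\rfloor+2 & \text{if $n=15$, or if $n$ is even and not a power of $2$},\\
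\lfloor n/2\rfloor+1 & \text{otherwise}.
\end{cases}
\]

\begin{theorem}\label{th1}
Let $G$ be a cyclic group of order $n\ge3$. Every tiny-free sequence over $G$ of length at least $\theta(n)$ is smooth. If $n=6$ or $n\ge 8$, then there is a tiny-free sequence of length $\theta(n)-1$ which is not smooth.
\end{theorem}

Below this threshold smoothness fails. One may still ask whether tiny-free sequences are zero-sum free, so that the two inverse problems coincide. The answer is governed by the smallest prime divisor of $n$.

\begin{theorem}\label{th2}
Let $G$ be a cyclic group of order $n\ge 3$ and let $p$ be the smallest prime divisor of $n$.
\begin{enumerate}
\item Every tiny-free sequence $S$ over $G$ with $|S|\ge 2n/p+2p-4$ satisfies $\kk(S)<1$. In particular, it is zero-sum free.
\item If $n$ is not a prime power, then there is a tiny-free sequence over $G$ of length $n/p+2p-3$ which is not zero-sum free.
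\end{enumerate}
\end{theorem}

By Theorem \ref{th1}, the length in part 2 is the largest possible when $n$ is even and when $n\in\{15,21\}$. We conjecture that it always is, but for the other odd $n$ we have not closed the gap between the two parts.

Over a non-abelian group, zero-sum sequences are replaced by product-one sequences, whose terms multiply to the identity in some order. Zhong \cite[Theorem 1.3]{Zh} proved the next statement for $n\ge116$.

\begin{theorem}\label{th3}
Let $G$ be a dicyclic group of order $4n$ with $n\ge10$, and let $H$ be its cyclic subgroup of order $2n$. A tiny-free sequence over $G$ has at most $2n$ terms. Those with $2n$ terms are exactly the sequences consisting of $2n-1$ copies of a generator of $H$ and one element outside $H$.
\end{theorem}

Section 2 fixes notation and collects basic tools. In Section 3 we give a criterion for a tiny-free sequence to have cross number less than one (Proposition \ref{main}) and deduce Theorem \ref{th2}. Theorem \ref{th1} is proved in Section 4, and Theorem \ref{th3} in Section 5.

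\section{Preliminaries}

For integers $a,b$ let $[a,b]=\{x\in\mathbb Z: a\le x\le b\}$. Until Section 5, $G$ is an additive cyclic group of order $n\ge 2$. Sequences are written multiplicatively: $ST$ is a concatenation, $g^k$ consists of $k$ copies of $g$, and $ST^{-1}$ is what remains of $S$ when the subsequence $T$ is removed. We write $|S|$ for the length, $\sigma(S)$ for the sum, and $S_H$ for the subsequence of terms lying in $H$. The set of sums of all subsequences, the empty one included, is $\Sigma(S)$.

The \emph{weight} of $g\in G$ is $\w(g)=n/\ord(g)$, the index of $\la g\ra$. The weight of a sequence is $\w(S)=n\kk(S)$. Thus generators have weight $1$, and $S$ is tiny-free if and only if all its subsequences of weight at most $n$ are zero-sum free.

\begin{definition}\label{smooth}
Let $a$ be a generator of $G$. The \emph{value} of $x\in G$ with respect to $a$ is the integer $v(x)\in[1,n]$ with $x=v(x)a$. The value $v(S)$ of a sequence is the sum of the values of its terms. A nonempty sequence $S$ is \emph{$a$-smooth} if $v(S)<n$ and $\Sigma(S)=\{0,a,\dots,v(S)a\}$. It is \emph{smooth} if it is $a$-smooth for some generator $a$.
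\end{definition}

We have $\w(x)=\gcd(v(x),n)\le v(x)$. An $a$-smooth sequence has weight less than $n$ and contains the term $a$. We use four known results.

\begin{theorem}\label{known}\hfill
\begin{enumerate}
\item \cite{LK} A tiny-free sequence over $G$ has at most $n-1$ terms.
\item \cite{SC,Yu} If $n\ge3$, every zero-sum free sequence over $G$ of length greater than $n/2$ is smooth.
\item \cite{Kr} If $n$ is a prime power, every minimal zero-sum sequence over $G$ has cross number at most $1$.
\item \cite{Ol} Every sequence of seven elements of $C_3\oplus C_3$ has a nonempty zero-sum subsequence of length at most three.
\end{enumerate}
\end{theorem}

By part 3, a tiny-free sequence $S$ over a cyclic group of prime power order is zero-sum free. Adjoining the term $-\sigma(S)$ then shows that $\kk(S)<1$.

\begin{lemma}\label{ones}
Let $v_1,\dots,v_\ell$ be positive integers with sum $s$, exactly $\omega$ of which equal $1$. Suppose that $\delta=2\ell-s\ge1$. Then $\omega\ge\delta$, and $\omega\ge\delta+v_i-2$ for all $i$. Every $z\in[0,s]$ is the sum of a subfamily with at least $\min\{z,\delta\}$ members.
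\end{lemma}

\begin{proof}
The first assertions follow from $\omega=\delta+\sum_{v_i\ge2}(v_i-2)$. If $z\le\omega$, take $z$ ones. Otherwise take all the ones and add further members until the sum is at least $z$. If $v_i$ was added last, the excess is at most $v_i-1\le\omega-\delta+1$. Removing that many ones leaves at least $\delta$ members.
\end{proof}

Let $K\le G$ have index $t$. A \emph{$K$-block} is a nonempty sequence of weight at most $t$ whose sum lies in $K$.

\begin{lemma}\label{blocks}
Let $K\le G$ have index $t$.
\begin{enumerate}
\item A tiny-free sequence contains at most $|K|-1$ disjoint $K$-blocks.
\item The map $G\to G/K$ preserves the weight of every element whose weight divides $t$. If a sequence $T$ of such elements contains no $K$-block, then its image in $G/K$ is tiny-free, and so $|T|<t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among $|K|$ disjoint $K$-blocks, some have total sum zero, and their total weight is at most $n$. For part 2, note that the image of $x$ has weight $\gcd(\w(x),t)$, and apply Theorem \ref{known}.1.
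\end{proof}

Let $r$ be a prime divisor of $d$. Any $r$ terms of order $d$ contain a nonempty subsequence $B$ whose sum has order dividing $d/r$. Then $\kk(B)\le r/d\le\kk(\sigma(B))$, so a tiny-free sequence stays tiny-free when $B$ is replaced by the single term $\sigma(B)$. We call this \emph{merging}. It is the pebbling step of \cite{Ch}.

The next notion keeps the part of smoothness that survives when merging is undone. The same notion, with the extension argument of Lemma \ref{ladder}.1, is used in \cite[Section 3]{MQY}; compare also \cite[Lemma 3.2]{Zh}.

\begin{definition}
Let $a\in G\setminus\{0\}$. A sequence $M$ is an \emph{$a$-ladder of height $s$} if $\w(M)\le s\w(a)$ and, for every $j\in[1,s]$, it has a nonempty subsequence of sum $ja$ and weight at most $j\w(a)$.
\end{definition}

A tiny-free $a$-ladder has height less than $\ord(a)$. An $a$-smooth sequence over $\la a\ra$ is an $a$-ladder whose height is its value. The same holds for any sequence from which it arises by merging.

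\begin{lemma}\label{ladder}
Let $S$ be a tiny-free sequence over $G$, where $n\ge3$.
\begin{enumerate}
\item Let $M$ and $B$ be disjoint subsequences, where $M$ is an $a$-ladder of height $s\ge\ord(a)/2-1$ and $B$ is nonempty. If $\sigma(B)=va$ and $\w(B)\le v\w(a)$ with $v\in[1,\ord(a)]$, then $MB$ is an $a$-ladder of height $s+v$.
\item If $S$ contains an $a$-ladder of height at least $n/2-1$ for a generator $a$ of $G$, then $\w(S)<n$.
\item If $S$ has a subsequence of length greater than $n/2$ and weight at most $n$, then $\w(S)<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $v\ge\ord(a)-s$, then a subsequence of $M$ completes $B$ to a tiny zero-sum sequence. Hence $v\le\ord(a)-s-1\le s+1$, and so $[0,s]\cup[v,v+s]=[0,s+v]$.

2. By part 1 the remaining terms can be adjoined one at a time. So $S$ is an $a$-ladder, and its height is less than $n$.

3. The subsequence is zero-sum free, hence smooth, and part 2 applies.
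\end{proof}

In the situation of part 1 we say that $M$ \emph{absorbs} $B$.

\section{On the cross number of long sequences}

Adjoining a term $g$ to a sequence creates a new subsequence sum in every coset of $\la g\ra$ which the old sums meet but do not fill. There are $\w(g)$ cosets in all. We split a tiny-free sequence into two halves, each meeting all cosets. Each half then prevents the other from filling a coset.

\begin{lemma}\label{cover}
Let $H\le G$ have index $c$, and let $x_1,\dots,x_{c-1}\in G$ satisfy $\w(x_j)\le j$ for all $j$. Then $\Sigma(x_1\cdots x_{c-1})$ meets every coset of $H$.
\end{lemma}

\begin{proof}
We use induction on $c$. Put $A_j=\Sigma(x_1\cdots x_j)+H$. If $A_j\ne A_{j-1}$ for all $j\in[1,c-1]$, we are done. Otherwise some $A_{j-1}$ is a union of cosets of $H+\la x_j\ra$. This subgroup has index at most $j<c$, so $A_{j-1}$ meets all its cosets by the induction hypothesis. Hence $A_{j-1}=G$.
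\end{proof}

\begin{proposition}\label{main}
Let $S=g_1\cdots g_\ell$ be a tiny-free sequence over $G$ with $\w(g_i)\le\lceil i/2\rceil$ for all $i$. Then $\w(S)<n$.
\end{proposition}

\begin{proof}
Let $\Sigma_t(X)$ be the set of sums of subsequences of $X$ of weight at most $t$. Call $X$ \emph{full} if $|\Sigma_t(X)|\ge t+1$ for all $t\in[0,\w(X)]$. Deal the terms $g_1,g_2,\dots$ alternately to two sequences, which are initially empty. We show that after every step both are full and their total weight is less than $n$.

Suppose this holds for $X$ and $Y$, and that the next term $g$ goes to $X$. Put $c=\w(g)$ and $H=\la g\ra$. At least $2c-2$ terms precede $g$, so $X$ and $Y$ each have at least $c-1$ terms. The $j$th term of each has weight at most $j$. By Lemma \ref{cover}, both $\Sigma(X)$ and $\Sigma(Y)$ meet every coset of $H$. We claim that
\begin{equation}\label{grow}
|\Sigma_t(Xg)|\ge t+1\qquad\text{whenever}\quad \w(X)<t\le\min\{\w(X)+c,\ n-\w(Y)\}.
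\end{equation}

Put $A=\Sigma_{t-c}(X)$. Since $0\le t-c\le\w(X)$, we have $|A|\ge t-c+1$. The set $A$ contains no coset $C$ of $H$. Otherwise choose a subsequence $Y'$ of $Y$ with $-\sigma(Y')\in C$. Then $-\sigma(Y')-g\in A$, which gives a nonempty zero-sum subsequence of weight at most $(t-c)+\w(Y)+c\le n$.

Now $\Sigma_t(Xg)$ contains $A\cup(A+g)\cup\Sigma(X)$. In a coset that meets $A$, the set $A+g$ has an element outside $A$. In a coset that misses $A$, the set $\Sigma(X)$ has such an element. Hence $|\Sigma_t(Xg)|\ge|A|+c$, which proves \eqref{grow}.

If $\w(X)+c+\w(Y)\ge n$, take $t=n-\w(Y)$. Then $|\Sigma_t(Xg)|+|\Sigma(Y)|\ge n+2$, so $\Sigma_t(Xg)$ and $-\Sigma(Y)$ share a nonzero element. This gives a tiny zero-sum subsequence, a contradiction. Therefore $\w(Xg)+\w(Y)<n$, and $Xg$ is full by \eqref{grow}.
\end{proof}

\begin{corollary}\label{crit}
Let $S$ be a tiny-free sequence over $G$ with $\w(S)\ge n$. Then $n=de$ with $d,e\ge2$, where $d$ is the order of a term of $S$, and the following holds. If $E$ consists of the terms of weight at least $e$ (that is, of order at most $d$) and $F=SE^{-1}$, then
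\[
|F|\le 2e-3\qquad\text{and}\qquad\w(F)<n.
\]
\end{corollary}

\begin{proof}
List the terms by nondecreasing weight. By Proposition \ref{main} there is a first index $i$ with $\w(g_i)>\lceil i/2\rceil$. Put $e=\w(g_i)$. Then $i\le2e-2$ and $F=g_1\cdots g_{i-1}$, and Proposition \ref{main} applies to $F$.
\end{proof}

To bound $|E|$ we use the decomposition from the proof of \cite[Theorem 3.5]{Zh}.

\begin{lemma}\label{count}
Let $S$ be a tiny-free sequence over $G$, and let $p$ be the smallest prime divisor of $n$.
\begin{enumerate}
\item At most $2n/p-2$ terms of $S$ are non-generators.
\item Suppose that the largest prime divisor $q$ of $n$ exceeds $p$. Write $n=Qm$, where $Q$ is a power of $q$ and $q\nmid m$. For $e\ge p$, at most $(n-m)/e+(n+m)/p-3$ terms of $S$ have weight at least $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$. If $n$ is a prime power, the non-generators lie in $pG$, so there are at most $n/p-1$ of them. Otherwise part 1 follows from part 2 with $e=p$.

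For part 2, let $K$ be the subgroup of order $Q$. At most $n/q-1$ terms lie in $qG$, and the weights of the others divide $m$. From those others which have weight at least $e$, remove disjoint $K$-blocks as long as possible. There are at most $Q-1$ blocks, each of length at most $m/e$. By Lemma \ref{blocks} and the induction hypothesis, at most $2m/p-2$ terms remain. The total is at most $(n-m)/e+2m/p+n/q-3$. Finally, $m/p+n/q\le n(1+p)/(pq)\le n/p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
1. If $p=2$ or $n$ is a prime power, the assertion follows from Theorem \ref{known}. Otherwise suppose that $\w(S)\ge n$. We use the notation of Corollary \ref{crit} and Lemma \ref{count}, and show that $|S|\le 2n/p+2p-5$.

The convex function $2x+(n-m)/x$ takes the same value at $x=p$ and at $x=(n-m)/(2p)$. So if $e\le(n-m)/(2p)$, then
\[
|S|\le 2e+\frac{n-m}{e}+\frac{n+m}{p}-6\le\frac{2n}{p}+2p-6.
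\]
Otherwise $d<2pQ/(Q-1)<2p+2$, so $d<p^2$. Then every divisor of $n$ in $[2,d]$ is prime. Let $t$ be the number of these primes. Each such prime $r$ is the order of at most $r-1\le2p$ terms. If $t=1$, then $d=p$ and $|S|\le2n/p+p-4$. If $t\ge2$, then $|E|\le2p-2+(d-p)+2p(t-2)$, while
\[
\frac{2n}{p}-2e=2(d-p)\frac{n}{pd}\ge2(d-p)p^{t-2}\ge(d-p)+2p(t-2).
\]
Hence $|S|\le2e-3+|E|\le2n/p+2p-5$.

2. Let $a$ be a generator, let $q>p$ be a prime divisor of $n$, and put
\[
S=(-a)^{p-1}(qa)^{p-1}(pa)^{n/p-1}.
\]
Let $(-a)^t(qa)^x(pa)^y$ be a nonempty zero-sum subsequence. Then $t\equiv qx\pmod p$. If one of $t,x$ is zero, then so is the other, and so is $y$. Hence $t,x\ge1$, and $qx+py-t$ is a positive multiple of $n$. The weight $qx+py+t$ therefore exceeds $n$, so $S$ is tiny-free. A zero-sum subsequence is obtained with $x=1$, $t\equiv q\pmod p$, and $y=(n-q+t)/p$.
\end{proof}

\section{On smooth sequences}

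For a sequence of length about $n/2$, Proposition \ref{main} cannot reach terms of order $2$ or $3$. A term of order $2$ occurs at most once and can be set aside. The next lemma handles terms of order $3$.

\begin{lemma}\label{three}
Let $n=3N$ with $N\ge3$, and let $S$ be a tiny-free sequence over $G$. Suppose that $S$ has a subsequence $Ug$ with $\ord(g)=3$, $|U|=N+2$, and $\w(U)\le2N$. Then $\w(S)<n$.
\end{lemma}

\begin{proof}
The sequence $Ug$ is zero-sum free. Put $K=\la g\ra$, and call a nonempty subsequence of $U$ with sum in $K$ a \emph{cycle}. Every cycle has sum $g$, so no two cycles are disjoint.

Let $M$ be a longest subsequence of $U$ containing no cycle, and put $\mu=|M|$. Every cycle has at least $N+2-\mu$ terms, because its complement contains no cycle. A shortest cycle has at most $\mu+1$ terms. Hence $\mu>N/2$, and the image of $M$ in $G/K$ is smooth. Let $v(x)\in[1,N]$ denote the corresponding value of $x$ modulo $K$. Put $s=v(M)$ and $\delta=2\mu-s$, so that $\mu\le s\le N-1$ and $2\le 2\mu-N+1\le\delta\le s$. Let $\omega$ be the number of terms of $M$ of value $1$; we call them \emph{ones}. We call the terms of $UM^{-1}$ \emph{outer}.

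Let $y$ be outer. Since $My$ contains a cycle, $z=s+v(y)-N$ lies in $[0,s]$. By Lemma \ref{ones} we can remove from $M$ at least $\min\{z,\delta\}$ terms of total value $z$. The rest forms a cycle with $y$, so $\mu+1-\min\{z,\delta\}\ge N+2-\mu$. Thus $\min\{z,\delta\}\le2\mu-N-1<\delta$, and hence $z\le 2\mu-N-1$. This gives
\begin{equation}\label{outer}
N-s\le v(y)\le\delta-1<s .
\end{equation}

Let $x$ be a term of $M$. Adjoin outer terms to $Mx^{-1}$ until the value is at least $N$. By \eqref{outer} the excess is at most $\delta-2$. Remove that many ones, chosen freely. This leaves a cycle which avoids $x$. It contains at least $\omega-\delta+2\ge v(x)$ ones if $v(x)\ge2$, and at least $\omega-\delta+1\ge1$ ones if $v(x)=1$. Exchanging $v(x)$ of them for $x$ gives another cycle, which must have the same sum. It follows that all ones equal the same element $a\in G$, and that $x=v(x)a$ for every term $x$ of $M$.

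Put $\kappa=g-Na\in K$. The cycle found above for an outer term $y$ shows that $y=v(y)a+\kappa$. If $\kappa=0$, then $g=Na$ and $a$ generates $G$. By \eqref{outer}, $Ug$ is then an $a$-ladder of height $v(U)+N>n/2$, and Lemma \ref{ladder}.2 applies.

Suppose that $\kappa\ne0$. If $j\ge1$ outer terms have total value in $[iN-s,iN]$, then terms of $M$ complete them to a cycle of sum $ig+(j-i)\kappa$. For $j=2$ and $i\in\{1,2\}$ this sum is not $g$. So any two outer terms satisfy
\[
N<v(y)+v(y')<2N-s.
\]
The number $t$ of outer terms is at least $N+2-s\ge3$. By \eqref{outer}, any three of them have total value in $[2N-s,2N]$, so $2g+\kappa=g$. Hence $\kappa=-g$ and $Na=-g$. In particular, $a$ generates $G$.

Two outer terms have sum $\varepsilon a$, where $\varepsilon=v(y)+v(y')-N\in[1,s]$. So $M$ and a family of disjoint pairs of outer terms yield all the sums $ja$ with $0\le j\le s+\sum\varepsilon$. Since $Na=-g\notin\Sigma(U)$, we have $\sum\varepsilon<N-s$ for every such family. If no outer term had value $(N+1)/2$, then all but at most one would have value at least $N/2+1$. Pairing these would give $\sum\varepsilon\ge t-2\ge N-s$, a contradiction.

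So some outer term $y$ has value $(N+1)/2$. Then $2y=a$ and $g=-2Ny=Ny$. Therefore $Myg$ is a $y$-ladder of height $2s+1+N>n/2$, and Lemma \ref{ladder}.2 applies.
\end{proof}

We prove Theorem \ref{th1} by induction. In the next two propositions we assume that its first assertion holds for all orders in $[3,n-1]$. We also need a bound for the number $\tau(m)$ of divisors of an odd integer $m$. All but one of them are odd numbers at most $m/3$, and all but at most two are odd numbers at most $m/5$. Thus
\begin{equation}\label{tau}
\tau(m)\le\min\Big\{\frac{m+9}{6},\ \frac{m+25}{10}\Big\}.
\end{equation}

\begin{proposition}\label{even}
Let $n$ be even and not a power of $2$. Every tiny-free sequence $S$ over $G$ with $|S|=n/2+2$ satisfies $\w(S)<n$.
\end{proposition}

\begin{proof}
Assume that $\w(S)\ge n$, and take $d,e,E,F$ from Corollary \ref{crit}. Then
\begin{equation}\label{Ebig}
|E|\ge n/2+5-2e .
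\end{equation}
By Lemma \ref{ladder}.3 we have $|E|\ge2$, so $d\ge3$. If $d=3$, then $|E|\le3$, and \eqref{Ebig} gives $n\ge12$.

Write $n=Qm$, where $Q$ is a power of $2$ and $m\ge3$ is odd. Put $H=2G$, $u=|S_H|$, and $T=SS_H^{-1}$. The weights of the terms of $T$ divide $m$. Let $\rho\le\tau(m)$ be the number of orders occurring an odd number of times in $T$. Merge pairs of terms of $T$ of equal order. Together with $S_H$, their sums form a tiny-free sequence over $H$ of length
\[
\lambda=\tfrac12(n/2+2+u-\rho).
\]
As in Chung's pebbling argument \cite{Ch}, the proof divides according to whether this sequence is long enough.

\medskip\noindent
{\bf CASE 1.} $\lambda\ge\theta(n/2)$.

The merged sequence is $a$-smooth for a generator $a$ of $H$. So $S$ has an $a$-ladder of height greater than $n/4$ containing $S_H$. Take values with respect to a generator $b$ of $G$ with $2b=a$. Among any three terms of $T$ there are two, $x$ and $y$, whose values are both at most $n/2$ or both greater than $n/2$. Their weights divide $n/2$. Hence, after subtracting $n/2$ from both values in the second case, we see that $\w(x)+\w(y)\le v(x+y)$. So the ladder absorbs $xy$.

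Repeating this, we obtain an $a$-ladder $M$ containing $S_H$ with $|M|\ge n/2$ and $\w(M)\le n-2$. At most $2e-3$ of its terms have weight less than $e$, so
\[
\frac n2\le|M|\le2e-3+\frac{n-2-(2e-3)}{e}=2e-5+\frac{n+1}{e}.
\]
If $d\ge4$, then $2\le e\le n/4$. The right side is convex in $e$ and less than $n/2$ at both ends of this range, a contradiction. Thus $d=3$, and $M$ contains a term $g$ of order $3$. If $n\ge18$, then $Mg^{-1}$ has at least $n/3+2$ terms and weight less than $2n/3$, contrary to Lemma \ref{three}. If $n=12$, then by \eqref{Ebig} the terms of $E$ have orders $2,3,3$. They lie in $H$ and have total weight $14>\w(M)$, a contradiction.

\medskip\noindent
{\bf CASE 2.} $\lambda<\theta(n/2)$.

Now $\lambda\le\lfloor n/4\rfloor+1$. Hence $u\le\rho$, and $u\le\rho-1$ if $Q=2$. By \eqref{tau},
\begin{equation}\label{usmall}
u\le(n-m+3)/6 .
\end{equation}
Let $k$ be the number of terms of $S$ that generate $G$. We claim that
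\begin{equation}\label{kbig}
k\ge(n+m)/6+5/2-u .
\end{equation}
Let $K$ be the subgroup of order $Q$. From the non-generators in $T$, remove disjoint $K$-blocks as long as possible. Each block has at most $m/3$ terms. The remaining non-generators in $T$ give a tiny-free sequence over $G/K$ which contains no generator and so is not smooth. Their number is at most $(m-1)/2$, by the induction hypothesis if $m\ne15$, and because it is at most $2+4$ if $m=15$. If at most $Q-2$ blocks were removed, then $k\ge|T|-(Q-2)m/3-(m-1)/2$, which is \eqref{kbig}.

If $Q-1$ blocks were removed, then the rest of $T$ contains no $K$-block. By \eqref{usmall} it has at least $|T|-(n-m)/3\ge(m+3)/2\ge\theta(m)$ terms. So it is smooth modulo $K$ and has weight less than $m$. Hence $\w(T)\le n-1$. At least $\rho-2$ terms of $T$ have weight at least $5$, so $\w(T)\ge k+3(|T|-k)+u-2$. This gives $k\ge n/4+5/2-u$, and \eqref{kbig} follows again.

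Since $2e\ge k+3$, it follows from \eqref{kbig} and the second bound in \eqref{tau} that $e>m/5$ if $Q=2$, and $e>m/3$ if $Q\ge4$. Thus the terms of $E$ outside $H$ have order $2$ or $6$ if $Q=2$, and order $Q$ if $Q\ge4$.

\smallskip
\emph{Suppose that $d\ge5$.} Then $|E|\ge n/10+5$ by \eqref{Ebig}. First let $Q=2$. If $E$ has no term of order $6$, then $|E|\le u+1<n/10+5$. If it has one, then $2\le e\le m/3$, and \eqref{Ebig} gives $|E|\ge m/3+5>u+5$. But at most five terms lie in the subgroup of order $6$, so $|E|\le u+5$. Now let $Q\ge4$. If $Q=4$ or $e>m$, then $|E|\le u+3\le m/6+9/2<n/10+5$. If $Q\ge8$ and $e\le m$, then
\[
|E|\ge(Q-4)m/2+5\ge Q-3+2m>u+Q-1\ge|E| .
\]
Each possibility gives a contradiction.

\smallskip
\emph{Suppose that $d=4$.} Then $|E|\ge5$ by \eqref{Ebig}, so three terms lie in the subgroup $L$ of order $4$. Their cross number is less than $1$, so each has order $4$ and is an $L$-block. By Lemma \ref{blocks}, $T$ has fewer than $n/4$ other terms. Hence $u\ge n/4$, contrary to \eqref{usmall}.

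\smallskip
\emph{Suppose that $d=3$.} Put $N=n/3$. By Lemma \ref{three} it suffices to find $N+2$ terms, none of order $3$, of total weight at most $2N$.

Assume first that $S$ has a term $h$ of order $2$, and let $T'$ consist of the terms of $T$ different from $h$. If $Q=2$, then $m\ge9$ and $|T'|=n/2+1-u$. If $Q\ge4$, then $|T'|=n/2+2-u$. In both cases \eqref{usmall} gives $|T'|\ge N+2\ge\theta(n/2)$. As $h$ is an $\la h\ra$-block, $T'$ contains none. So $T'$ is smooth modulo $\la h\ra$, and $\w(T')<n/2$, as required.

Otherwise $E$ consists of two terms of order $3$, so $|F|=n/2$ and $u\ge2$. Let $U$ consist of $N+2$ terms of $F$ of smallest weight. If all of them have weight at most $2$, then $\w(U)\le N+u\le2N$. If not, then the other $n/6-2$ terms of $F$ have weight at least $3$. So $\w(U)\le n-1-3(n/6-2)=n/2+5$, which suffices for $n\ge30$.

For $n\in\{12,18,24\}$ at most two orders occur in $T$. So $u=\rho=2$, which forces $Q\ge4$ and $n\in\{12,24\}$. Then $F$ consists of generators and an odd number $j$ of terms of weight $3$, and $n/2+2j=\w(F)<n$. If $n=12$, then $j=1$ and $\w(U)=8$. If $n=24$, then $j\le5$ and $\w(U)\le7+9=16$.
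\end{proof}

\begin{proposition}\label{odd}
Let $n=3N$ be odd and not a power of $3$. Every tiny-free sequence $S$ over $G$ with $|S|=\theta(n)$ satisfies $\w(S)<n$.
\end{proposition}

\begin{proof}
Assume that $\w(S)\ge n$. Write $n=Qm$, where $Q$ is a power of $3$ and $m\ge5$ is coprime to $6$. Put $H=3G$, $u=|S_H|$, and $T=SS_H^{-1}$. The weights of the terms of $T$ divide $m$, and hence $N$. Let $K$ be the subgroup of order $3$.

\medskip\noindent
{\bf CASE 1.} $|T|\le N+1$.

Then $u\ge(N-1)/2$, and $u\ge3$ if $n=15$. We first show that $S_H$ is smooth over $H$. This is the induction hypothesis if $u\ge\theta(N)$, so let $u<\theta(N)$. If $N\ne15$, then $|T|=N+1>2\tau(m)$, and $T$ contains three terms of equal order. If $N=15$, then $|T|\ge15$ and $\tau(m)=2$, and $T$ contains two disjoint such triples. In both cases merging extends $S_H$ to a tiny-free sequence over $H$ of length at least $\theta(N)$, which is smooth. The values of the terms of $S_H$ then add up to at most $N-2<2u$, so $S_H$ is smooth by Lemma \ref{ones}.

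Let $S_H$ be $a$-smooth, of value $s\ge u$, and choose a generator $b$ of $G$ with $3b=a$. Write each term $x$ of $T$ as $(j_xN+r_x)b$ with $j_x\in[0,2]$ and $r_x\in[1,N]$. Then $\w(x)$ divides $r_x$. We now argue as in \cite[Lemma 3.4]{MQY}. Given five terms of $T$, apply Theorem \ref{known}.4 to the five pairs $(j_xN+r_x,\,j_x+1)$ modulo $3$ and two copies of $(0,1)$. We obtain a subsequence $B$ of the five terms with $|B|\in\{2,3\}$, $\sigma(B)\in H$, and $\sum_{x\mid B}j_x\equiv j\pmod 3$ for some $j\in[0,3-|B|]$. Thus
\[
\sigma(B)=va,\qquad\text{where}\quad \w(B)\le3v=jN+\sum_{x\mid B}r_x\le n .
\]
Every such $B$ can be absorbed.

Suppose that $v=1$ for some such $B$. Then $r_x=1$ for a term $x$ of $B$, so $x$ generates $G$ and $3x=a$. The sequence $Bx^{-1}$ has sum $2x$ and weight at most $2$. Hence $S_HB$ is an $x$-ladder of height $3s+3>n/2$, contrary to Lemma \ref{ladder}.2.

So always $v\ge2$. Absorbing such subsequences until at most four terms of $T$ remain, we find
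\[
\theta(n)\le u+4+3\Big\lfloor\frac{N-1-u}{2}\Big\rfloor\le\frac{3N+5-u}{2}.
\]
Hence $u\le4$ and $N\in\{5,7\}$. The first inequality fails for $N=5$ with $u\in\{3,4\}$, and for $N=7$ with $u=3$.

There remains the case $n=21$, $u=4$, $|T|=7$. At most two terms of $T$ have order $3$, and the others are generators. Choose $B$ among five generators. Absorbing it gives the largest possible height $6$, so $\sigma(B)=2a$. Any three further generators would contain a nonempty subsequence with sum in $H$, which could also be absorbed. Hence $|B|=3$, and $T$ consists of a sequence $R$ of five generators and two terms of order $3$. These two terms are $K$-blocks, so the subsequence $Ra$ contains no $K$-block.

In particular, $R$ is zero-sum free modulo $K$. By Theorem \ref{known}.2 we may identify $G/K$ with $\mathbb Z/7\mathbb Z$ so that the image of $R$ is $(1,1,1,1,1)$ or $(1,1,1,1,2)$. The image of $-a$ is not a sum of at most four of these terms. So the image of $2a$ lies in $\{2,4\}$ in the first case and equals $2$ in the second. But the image of $\sigma(B)$ equals $3$ in the first case and lies in $\{3,4\}$ in the second, a contradiction.

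\medskip\noindent
{\bf CASE 2.} $|T|\ge N+2$.

Any $N$ terms of $T$ contain a $K$-block. By Lemma \ref{blocks}.1, $S$ therefore has at most one term of order $3$. Take $d,e,E,F$ from Corollary \ref{crit}.

Suppose that $d=3$. Then $|E|=1$, and $n\ne15$ by Lemma \ref{ladder}.3. Let $U$ consist of $N+2$ terms of $F$ of smallest weight. If $n\in\{21,33\}$, then $F$ has at least $N+1$ generators and its other terms have weight $3$, so $\w(U)\le N+4\le2N$. If $n\ge39$, then either $U$ consists of generators or
\[
\w(U)\le n-1-3(|F|-N-2)=(n+13)/2\le2N .
\]
In all cases this contradicts Lemma \ref{three}.

If $d=5$, then $|E|\le5$ and $\theta(n)\le2n/5+2$, which is false.

Suppose that $d\ge7$. Let $E'$ consist of the terms of $E$ outside $H$. Then
\begin{equation}\label{Eodd}
|E'|\ge|T|-|F|\ge N+5-2e>0,
\end{equation}
so $e\le m$. If $Q=3$, then $2e\le6m/7$ gives $|E'|>2$. If $Q\ge9$, then $|E'|\ge(Q-6)m/3+5>Q-1$. In both cases not all terms of $E'$ have order $Q$. So one of them has as its weight a divisor of $m$ other than $1$ and $m$. Hence $m\ge25$, and $e'=\max\{e,5\}$ satisfies $5\le e'\le m/5$.

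All terms of $E'$ have weight at least $e'$. Remove from $E'$ disjoint blocks for the subgroup of order $Q$ as long as possible. By Lemmas \ref{blocks} and \ref{count}.1 we get $|E'|\le(Q-1)m/e'+2m/5-2$. With \eqref{Eodd} this yields
\[
\frac{Qm}{3}-\frac{2m}{5}+7\le2e'+\frac{(Q-1)m}{e'} .
\]
By convexity this inequality must hold with $e'=5$ or with $e'=m/5$. The first choice gives $(2Q-3)m\le45$, and the second gives $(Q-\frac{12}{5})(\frac m3-5)\le0$. Both are false, since $Q\ge3$ and $m\ge25$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
We use induction on $n$. It suffices to show that $\w(S)<n$ for every tiny-free $S$ of length exactly $\theta(n)$. Indeed, Lemma \ref{ladder}.3 then gives the same bound for longer tiny-free sequences. All these sequences are therefore zero-sum free, and hence smooth by Theorem \ref{known}.2.

For prime powers the bound follows from Theorem \ref{known}.3. By Propositions \ref{even} and \ref{odd} we may thus assume that $n$ is coprime to $6$ and not a prime power. Let $p$ be its smallest prime divisor. If $p=5$ and $n\ge55$, then $2n/5+6\le(n+1)/2$. If $p\ge7$, then $2n/p+2p\le2n/7+2n/11<n/2$. In both cases Theorem \ref{th2}.1 applies. Finally let $n=35$. If $\w(S)\ge n$, then Corollary \ref{crit} gives $|S|\le7+10$ for $e=5$ and $|S|\le11+4$ for $e=7$, whereas $\theta(35)=18$.

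It remains to prove sharpness. If $\theta(n)=\lfloor n/2\rfloor+2$, then the sequence in Theorem \ref{th2}.2 has length $\theta(n)-1$ and is not smooth. In the other cases we use the standard examples showing that Theorem \ref{known}.2 is sharp (see \cite{SC}). Let $a$ be a generator. Take $S=(2a)^{(n-5)/2}(3a)^2$ for odd $n\ge9$, and $S=(2a)^{n/2-1}(3a)$ for even $n\ge8$. Then $|S|=\lfloor n/2\rfloor$, and the values of the nonempty subsequences form the set $[2,n-1]\cup\{n+1\}$. So $S$ is zero-sum free, $\Sigma(S)=G$, and $\sigma(S)=a$. If $S$ were $b$-smooth, then $\sigma(S)=-b$, so $b=-a$ would be a term of $S$, which it is not.
\end{proof}

\section{On dicyclic groups}

In this section $G$ is a dicyclic group of order $4n$, written multiplicatively, with cyclic subgroup $H=\la\alpha\ra$ of order $2n$. Every $x\in G\setminus H$ has order $4$, satisfies $x^2=\alpha^n$, and inverts $H$ by conjugation. We follow the proof of \cite[Theorem 1.3]{Zh}, with Theorem \ref{th1} in place of the bound $9|H|/10$.

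\begin{proof}[Proof of Theorem \ref{th3}]
Let $S$ be tiny-free with $|S|\ge2n$, and let $t$ be the number of its terms outside $H$.

Suppose that $2\le t\le n-2$. By Theorem \ref{th1}, $S_H$ is $g$-smooth of value at least $n+2$, for a generator $g$ of $H$. Let $x,y$ be two terms outside $H$. The products $xy$ and $yx$ are inverse to each other, so one of them is $g^{-j}$ with $j\in[0,n]$. Some subsequence of $S_H$ has product $g^j$ and cross number at most $j/(2n)\le1/2$. Together with $x$ and $y$ it is a tiny product-one sequence, a contradiction.

Suppose that $t\ge n-1$. No four terms outside $H$ form a product-one sequence. Since $x^2y^2=1$ for all $x,y\notin H$, there are no two disjoint pairs of equal terms outside $H$. So at least $n-3$ of these terms are distinct. Write them as $\alpha^{r_i}\beta$ with a fixed $\beta\notin H$. As $\binom{n-3}{2}>2n$, two different pairs of exponents satisfy $r_i+r_j\equiv r_k+r_l\pmod{2n}$. These pairs are disjoint, and $(\alpha^{r_i}\beta)(\alpha^{r_k}\beta)(\alpha^{r_j}\beta)(\alpha^{r_l}\beta)=1$, a contradiction.

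Hence $t\le1$. By Theorem \ref{known}.1 we get $t=1$ and $|S_H|=2n-1$. By Theorem \ref{th1}, $S_H$ is smooth, so it consists of $2n-1$ copies of a generator of $H$. Conversely, a sequence of this form has no nonempty product-one subsequence.
\end{proof}

\end{document}
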